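\documentclass[11pt,a4paper,reqno]{article}

\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\T{{\mathbb T}}
\def\Pr{{\mathbb P}}
\def\eps{\varepsilon}
\def\cube{{\mathsf c}}
\DeclareMathOperator{\E}{{\mathbb E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{An information critical phase for qubit codes\\in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the decoding transition of quantum stabilizer codes when each qubit is flipped with probability $p$, independently of the others. For a translation invariant code one expects a logical bit to be lost within a vanishing window of values of $p$, as happens when qubits are erased. Extended critical regimes have been predicted for qudits and for heralded or coherent noise. We prove that they also occur for qubits under plain bit flips. We construct local, translation invariant codes on four-dimensional tori, with six logical qubits and growing distance, for which the following holds on an interval of values of $p$ that does not shrink with the system.
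\begin{itemize}
\item The optimal error probability for a logical bit is bounded away from $0$ and $1/2$. It follows the smooth curve of a single Gottesman--Kitaev--Preskill qubit to any prescribed accuracy.
\item The coherent information is fractional, and follows the corresponding curve.
\item The Markov length is infinite.
\end{itemize}
The construction also shows that the symmetry argument which gives sharp thresholds for linear codes on the erasure channel has no counterpart on the binary symmetric channel.
\end{abstract}

\tableofcontents

\section{Introduction}

The theory of error correction asks how much noise a redundantly stored message can withstand. It began with Shannon~\cite{shannon} and was carried over to quantum information in the 1990s~\cite{shor,calsho,steane}. With Kitaev's toric code~\cite{kitaev} and its analysis by Dennis, Kitaev, Landahl and Preskill~\cite{dklp}, it also became a part of statistical mechanics. For a code built from local checks on a large lattice, the loss of the encoded information under increasing noise is a phase transition.

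The basic noise model flips each qubit independently with probability $p$. The decoder sees which checks are violated, and has to decide whether a given logical bit was flipped. The standard picture, supported by simulations of the toric code, is that there is a critical value $p_c$ such that, as the lattice grows,
\begin{enumerate}[\quad (i)]
\item for $p<p_c$, the optimal decoder is right with probability tending to one;
\item for $p>p_c$, it does asymptotically no better than a coin; and
\item for $p\ne p_c$, conditional correlations in the noisy state decay exponentially~\cite{sanhsi}.
\end{enumerate}
Chubb and Flammia~\cite{chufla} define thresholds through a dichotomy of this kind, and point out that intermediate behavior is conceivable.

When qubits are erased, there is a general reason for the transition to be abrupt. The loss of a logical bit is then a monotone event. If it is invariant under a group with large orbits, its probability passes from near zero to near one in a vanishing window~\cite{kkl,talagrand,frikal}. This is the step by which Kudekar et al.~\cite{kudekar} showed that doubly transitive codes achieve capacity on the erasure channel. For bit flips, Tillich and Z\'emor~\cite{tilzem} proved a sharp threshold for the recovery of a whole classical codeword. The recovery of a single linear functional of a codeword, which is what quantum decoding amounts to, is not a monotone problem, and these tools do not apply to it; see the discussion in~\cite{abbsan}.

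Vijay and Lee~\cite{vijlee} recently gave analytic and numerical evidence that (i)--(iii) fail for the toric code over $\Z_N$ with $N>4$. They find a whole interval of noise strengths with fractional coherent information and infinite Markov length, which they call an \emph{information critical phase}. Their mechanism is the enhancement of $\Z_N$ to $U(1)$, and it needs $N$ to be large. The critical regimes proposed for qubits involve heralded~\cite{negari1} or coherent~\cite{negari2,yanbao} noise. To our knowledge it has remained open whether such a phase can exist for qubits under independent Pauli noise, or whether translation invariance rules it out, as it does for erasures.

In this paper we prove that it exists.

\paragraph{The decoding transition for CSS codes}

A CSS code on a finite set $\mathsf Q$ of qubits is given by a binary matrix $H$, with columns indexed by $\mathsf Q$, and a subspace $\mathcal S\subseteq\ker H$. The rows of $H$ are the supports of the $Z$-checks, and generators of $\mathcal S$ are the supports of the $X$-checks. The code has $K=\dim\ker H-\dim\mathcal S$ logical qubits. Its logical bits are the coordinates of a linear map $\ell:\F_2^{\mathsf Q}\to\F_2^K$ whose restriction to $\ker H$ has kernel $\mathcal S$. A family of codes on discrete tori is \emph{local and translation invariant} if each vertex carries a fixed number of qubits and the checks are the translates of a fixed finite list.

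Let $\xi\in\F_2^{\mathsf Q}$ have independent Bernoulli($p$) coordinates, and let $s=H\xi$ be the \emph{syndrome}. For a specified logical bit, $\err(p)$ denotes the least probability of error in estimating that coordinate of $\ell(\xi)$ from $s$. The \emph{coherent information} of the noisy code is
\begin{equation}\label{e:Ic}
  I_c(p)=K-\Ent\big(\ell(\xi)\,\big|\,s\big),
\end{equation}
where $\Ent$ is Shannon entropy in bits; see~\cite{niwlee}. It is the usual decoder-independent measure of the surviving quantum information~\cite{fan}.

We will compare these quantities with those of the channel that takes a bit $b$ to $b+G$ modulo $2$, where $G$ is a centered Gaussian of variance $v$. This is the channel seen by the oscillator qubit of Gottesman, Kitaev and Preskill~\cite{gkp} under random displacements. Let $\mathcal E(v)$ be its error probability and $\mathcal I(v)$ its capacity. As $v$ runs over $(0,\infty)$, the function $\mathcal E$ increases continuously from $0$ to $1/2$ and $\mathcal I$ decreases continuously from $1$ to $0$. Neither attains its limits.

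\begin{thm}\label{thm:main}
  For every $\delta>0$ and every compact interval $J\subset(0,\infty)$ there exist $M\ge1$, $p_0>0$ and a local, translation invariant family of CSS qubit codes on the tori $(\Z/ML\Z)^2\times(\Z/L\Z)^2$, with six logical qubits and distance at least $L^2$, with the following property. For all large $L$ and all $p$ with $p/p_0\in J$,
  \begin{enumerate}[(i)]
  \item for one of the logical bits, $\big|\err(p)-\mathcal E(p/p_0)\big|\le\delta$;
  \item $\big|I_c(p)-\mathcal I(p/p_0)\big|\le\delta$.
  \end{enumerate}
\end{thm}

\begin{remark}
  If $\delta$ is small given $J$, then $\err(p)$ is bounded away from $0$ and $1/2$, and $I_c(p)$ from the integers, on an interval that does not depend on $L$. This differs from the intermediate regime obtained by placing two codes with different thresholds side by side, where some logical bits are intact and the others are lost. Here a single logical bit is partly lost. At small enough $p$ our codes are decodable with probability tending to one, like all codes with bounded checks and polynomial distance~\cite{kovpry}.
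\end{remark}

Next, let $\varrho$ be the state obtained by applying the noise to the maximally mixed code state. For a partition $A,B,C$ of the qubits, let
$$
I(A:C\,|\,B)=S(\varrho_{AB})+S(\varrho_{BC})-S(\varrho_B)-S(\varrho),
$$
where $S$ is von Neumann entropy. The Markov length~\cite{sanhsi} is finite if this quantity decays exponentially in the distance between $A$ and $C$, up to a prefactor polynomial in the system size.

\begin{thm}\label{thm:markov}
  The codes in Theorem~\ref{thm:main} can be chosen so that, in addition, the following holds for some $c>0$. For all large $L$ and all $p$ with $p/p_0\in J$, there is a qubit $A$ such that
  $$
  I(A:C\,|\,B)\ge cL^{-8},
  $$
  where $B$ consists of the other qubits within distance $\sqrt L$ of $A$, and $C$ of the rest. In particular, the Markov length is infinite throughout the interval.
\end{thm}

The phenomenon is at bottom a classical one, and has the following consequence for linear codes.

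\begin{thm}\label{thm:classical}
  For every $T>1$ there exist $c,p_1>0$ and binary linear codes $\mathcal C_L$, with lengths tending to infinity and a distinguished coordinate $0$, such that
  \begin{enumerate}[(i)]
  \item a group of automorphisms of $\mathcal C_L$ fixes $0$ and splits the other coordinates into a bounded number of orbits of equal size;
  \item if a uniform codeword is sent through the binary symmetric channel with parameter $p\in[p_1,Tp_1]$, then, for all large $L$, the least probability of error in estimating coordinate $0$ from the other outputs lies in $(c,1/2-c)$.
  \end{enumerate}
\end{thm}

\begin{remark}
  On the erasure channel, property~\emph{(i)} forces a window of vanishing width, by the results of~\cite{talagrand,frikal} recalled above. Theorem~\ref{thm:classical} says nothing against capacity for doubly transitive codes. It shows that a proof for bit flips must use more than the symmetry among the observed coordinates.
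\end{remark}

The proofs have three main steps.

\paragraph{An emergent conservation law}

We put many qubits on each plaquette of the torus and view the flips as Poisson particles. Each particle carries independent random labels, one for each edge of its plaquette, and the checks record the parity of each label at each edge. When there are many labels, two particles rarely share one. The syndrome then reveals the \emph{number} of particles around an edge, up to rare miscounts, and reveals nothing more. In this way a binary code imitates an integer-valued one. The construction is in Section~\ref{s:prelim}.

\paragraph{Repair and decoding}

The miscounts have a small but positive density, so they have to be corrected. This is possible because the true counts form a cycle. In Section~\ref{s:repair} we show that the correction changes linear statistics only by an amount of small variance. In Section~\ref{s:decoder} we deduce that the syndrome determines the logical bit up to an almost Gaussian shift. The variance of this shift does not depend on $L$, since the volume of a four-dimensional torus scales like the square of its cross-section.

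\paragraph{An uncertainty principle}

It remains to show that no decoder does better. We take the Fourier transform of the square root of the law of the particle numbers. This gives a dual decoding problem with small $U(1)$-valued noise, and any good decoder for the dual problem forces the original logical bit to be uncertain. The same repair argument provides such a decoder. This is done in Section~\ref{s:uncertainty}, and the bound matches that of Section~\ref{s:decoder}.

\paragraph{Some previous works}

The regime we find is a disordered analogue of the Coulomb phase of four-dimensional abelian gauge theory, established without disorder by Guth~\cite{guth} and by Fr\"ohlich and Spencer~\cite{frospe}. A Kosterlitz--Thouless transition in an inference problem was proved by Garban and Sep\'ulveda~\cite{garsep}. For Reed--Muller codes, the lack of monotonicity on noisy channels was overcome in~\cite{reepfi,abbsan} by using their recursive structure.

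Several of our ingredients have known ancestors. Writing a bit as the parity of a Poisson variable is familiar from random currents~\cite{aizenman}, and blowing up a lattice to obtain integer flows is the idea of the multinomial tiling model~\cite{kenpoh}. The cluster counting in Section~\ref{s:repair} follows~\cite{dklp,kovpry}, and the repair of a faulty syndrome is in the spirit of single-shot error correction~\cite{bombin}. The trade-off between decodability in one basis and uncertainty in the conjugate basis is standard in quantum information~\cite{koashi,renes}; we use it for integer and circle variables, as in rotor codes~\cite{vuillot}. The comparison of conditional mutual informations in Lemma~\ref{l:cmi} is adapted from~\cite{sanhsi}. What we need from these works is proved below.

\paragraph{Organization of the paper}

Section~\ref{s:prelim} defines the codes. Sections~\ref{s:repair}, \ref{s:decoder} and~\ref{s:uncertainty} contain the estimates, which are combined in Section~\ref{s:proofs}. Depolarizing noise and cubic tori are treated in Section~\ref{s:other}, and Section~\ref{s:open} lists some questions.

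\section{Notation and preliminary results}
\label{s:prelim}

The codes depend on positive integers $M$, $R$, $k$ and $L\ge3$, which will be chosen large in this order. Constants $c$ and $C$ may vary between occurrences, and are absolute unless stated otherwise. We write $o(1)$ for a quantity that tends to zero as $L\to\infty$ with $M$, $R$ and $k$ fixed, uniformly when the parameter $\lambda$ of~\eqref{e:lambda} below ranges over a compact subset of $(0,\infty)$. Distances are measured in the supremum norm.

\subsection{Chains on the torus}

Let $L_1=L_2=ML$, $L_3=L_4=L$ and $\T=\prod_{i=1}^4\Z/L_i\Z$, so that $|\T|=M^2L^4$. We use the edges $(x;i)$, plaquettes $(x;i,j)$ and cubes of $\T$, with their standard orientations, and regard each as located at its base point $x$. For $i<j$,
$$
\partial(x;i,j)=(x;i)+(x+e_i;j)-(x+e_j;i)-(x;j).
$$
We write $[P:e]$ for the coefficient of the edge $e$ in $\partial P$. Chains and cochains are identified through the usual inner product, and $d$ is the adjoint of $\partial$.

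For each of the six directions $a=\{i,j\}$, let $z_a$ be the sum of the plaquettes $(x;i,j)$ with $x_l=0$ for $l\notin a$. Let $\omega_a$ be the indicator of the plaquettes $(x;i,j)$ with $x_i=x_j=0$. The cycles $z_a$ form a basis of the second homology, over $\Z$ and over $\F_2$. The $\omega_a$ are cocycles with $\langle z_b,\omega_a\rangle=\delta_{ab}$. Averaging over all translates gives
$$
z_a^*=\frac{L_iL_j}{|\T|}\,\mathbf 1_a\quad\text{and}\quad \omega_a^*=\frac1{L_iL_j}\,\mathbf 1_a,
$$
where $\mathbf 1_a$ is the indicator of the plaquettes of direction $a$. Translations act trivially on homology and cohomology. Hence there are a real $3$-chain $\beta_a$ and a real $1$-cochain $\phi_a$ with
\begin{equation}\label{e:hodge}
  z_a-z_a^*=\partial\beta_a\quad\text{and}\quad\omega_a-\omega_a^*=d\phi_a .
\end{equation}

\subsection{Definition of the code}

To each edge $e$ we attach two \emph{ports}, $(e,+)$ and $(e,-)$, and an auxiliary object $b_e$ that we call a \emph{bigon}. The set $\mathsf F$ of \emph{cells} consists of the plaquettes and the bigons. A plaquette $P$ has the four ports $(e,[P:e])$, for $e$ an edge of $P$. The bigon $b_e$ has the two ports $(e,\pm)$. Each port thus belongs to three plaquettes and one bigon.

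For a function $n$ on $\mathsf F$ and a port $\alpha$, let $N_\alpha(n)$ be the sum of $n$ over the four cells at $\alpha$. In the expressions $\partial n$ and $\langle n,\chi\rangle$, with $\chi$ a $2$-cochain, $n$ is restricted to the plaquettes. Then
\begin{equation}\label{e:Nboundary}
  N_{(e,+)}(n)-N_{(e,-)}(n)=(\partial n)_e .
\end{equation}
We extend a $2$-chain $z$ to a function $\bar z$ on $\mathsf F$ by
\begin{equation}\label{e:bar}
  \bar z(b_e)=-\sum_{P:\,[P:e]=1}z_P .
\end{equation}
By~\eqref{e:Nboundary}, over any ring of coefficients the kernel of $N$ is $\{\bar z:\partial z=0\}$. We also set $\kappa_a(n)=\langle n,\omega_a\rangle$.

A qubit of a plaquette is a choice of a \emph{label} in $\{1,\dots,k\}$ for each of its four ports. A qubit of a bigon is a choice of a label for each of its two ports, together with a spare index in $\{1,\dots,Rk^2\}$. So plaquettes carry $k^4$ qubits and bigons carry $Rk^4$. The matrix $H$ has one row for each port $\alpha$ and label $j$. This row is the indicator of the qubits, in the four cells at $\alpha$, whose label at $\alpha$ is $j$.

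For $x\in\F_2^{\mathsf Q}$, let $\pr x\in\F_2^{\mathsf F}$ record the parity of $x$ in each cell. We define
$$
\ell_a(x)=\kappa_a(\pr x)\quad\text{and}\quad\mathcal S=\{x\in\ker H:\ell_a(x)=0\text{ for all }a\}.
$$
The logical bit in Theorem~\ref{thm:main} is $\ell_{12}$.

\begin{lma}\label{l:code}
  For fixed $M$, $R$ and $k$, these codes are local and translation invariant. They have six logical qubits and distance at least $L^2$.
\end{lma}

\begin{proof}
  For $n\in\F_2^{\mathsf F}$, let $\iota(n)$ select, in each cell with $n_f=1$, the qubit whose indices all equal $1$. If $z$ is a cycle modulo $2$, then $\iota(\bar z)\in\ker H$. Conversely, if $x\in\ker H$, then summing the rows at each port gives $N(\pr x)=0$, so $\pr x=\bar z$ for a cycle $z$. It follows that $\ell$ maps $\ker H$ onto $\F_2^6$, and that $\ell|_{\ker H}$ and $\mathcal S$ are invariant under translations.

  The rows of $H$ are local, so we need local generators for $\mathcal S$. Let $x\in\mathcal S$. Its cycle $z$ is a sum of boundaries of cubes $\cube$. After subtracting the local elements $\iota(\overline{\partial\cube})\in\mathcal S$, we may assume that $\pr x=0$. Then $x$ is a sum of pairs, each consisting of two qubits of one cell that differ in exactly one index. A pair differing in the spare index lies in $\mathcal S$. Let $x_\alpha$ be the sum of the pairs that differ in the label at $\alpha$. The vector $Hx_\alpha$ is supported on the rows at $\alpha$, and $\sum_\alpha Hx_\alpha=0$. Hence each $x_\alpha$ lies in $\mathcal S$, and it is supported on the four cells at $\alpha$.

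  If $x\in\ker H\setminus\mathcal S$, then for some $a=\{i,j\}$ the cycle of $x$ meets each of the $L_iL_j\ge L^2$ disjoint translates of $\omega_a$. If $y$ is orthogonal to $\mathcal S$ but not to $\ker H$, then for some $a$ it meets each of the at least $L^2$ disjoint parallel translates of $\iota(\bar z_a)$. This bounds both distances.
\end{proof}

\subsection{A Poisson representation of the noise}

For $p<1/2$, define $\mu$ by $1-2p=e^{-2\mu}$. Place independent Poisson($\mu$) numbers $\nu_q$ of \emph{particles} on the qubits, and let $\xi_q=\nu_q$ modulo $2$. This is bit-flip noise with parameter $p$. Let $n_f$ be the number of particles in the cell $f$. The $n_f$ are independent Poisson variables, with mean $\lambda$ on plaquettes and $R\lambda$ on bigons, where
\begin{equation}\label{e:lambda}
  \lambda=k^4\mu=-\tfrac12k^4\log(1-2p).
\end{equation}
From now on we write $N_\alpha$, $\kappa_a$ and $\ell_a$ for $N_\alpha(n)$, $\kappa_a(n)$ and $\ell_a(\xi)$. Note that $\ell_a=\kappa_a$ modulo $2$.

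Given $n$, the labels of all particles at all of their ports are independent and uniform. The part $s_\alpha\in\F_2^k$ of the syndrome at the port $\alpha$ is therefore a sum of $N_\alpha$ independent uniform unit vectors, and these sums are independent for different ports. Consequently,
\begin{equation}\label{e:markov}
  \text{$s$ and $n$ are conditionally independent given $N=(N_\alpha)_\alpha$.}
\end{equation}

The variance of $\langle n,\omega_a^*\rangle$ is $v_a=\lambda|\T|/(L_iL_j)^2$, which does not depend on $L$. We have
\begin{equation}\label{e:va}
  v:=v_{12}=\lambda/M^2\quad\text{and}\quad v_a\ge\lambda\ \text{ for }a\ne\{1,2\}.
\end{equation}
Let $X=\langle n,\omega_{12}^*\rangle-\E\langle n,\omega^*_{12}\rangle$. This is a centered Poisson variable of mean parameter $\lambda|\T|$, divided by $(ML)^2$. As $L\to\infty$ it converges in law to a centered Gaussian of variance $v$, and $\E e^{tX}=e^{vt^2/2}+o(1)$ for bounded $t$. By~\eqref{e:hodge} and~\eqref{e:Nboundary},
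\begin{equation}\label{e:Xf}
  X=\kappa_{12}-f(N),\quad\text{where}\quad f(N)=\langle\partial n,\phi_{12}\rangle+\E\langle n,\omega_{12}^*\rangle .
\end{equation}

\subsection{The Gaussian channel}

Let $\varphi=\varphi_v$ be the density of a centered Gaussian $G$ of variance $v$, and set
$$
g_v(x)=\sum_{j\in2\Z}\varphi(x+j)\Big/\sum_{j\in\Z}\varphi(x+j).
$$
This is the posterior probability that $b=0$ given that $b+G=x$ modulo $2$. It is even and satisfies $g_v(x+1)=1-g_v(x)$. By Jacobi's triple product, its numerator is a positive multiple of
$$
\prod_{j\ge1}\big(1+2q^{2j-1}\cos\pi x+q^{4j-2}\big),\qquad q=e^{-\pi^2v/2}.
$$
So $g_v(x)>1/2$ exactly when $\cos\pi x>0$. With $h$ the binary entropy function, we obtain
\begin{equation}\label{e:EI}
\begin{aligned}
  \mathcal E(v)&=\E\min\{g_v(G),1-g_v(G)\}=\Pr(\cos\pi G\le0),\\
  1-\mathcal I(v)&=\E h(g_v(G))=\E[-\log_2g_v(G)].
\end{aligned}
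\end{equation}

\section{Repairing a sparse chain}
\label{s:repair}

In both of the next two sections we will know the boundary of a sparse integer chain, and will have to guess the chain. The guess is wrong at a positive density of places. The next result says that the mistake is the boundary of a chain whose fluctuations are small.

\begin{prop}\label{p:repair}
  There are $\eps_0>0$ and a map $\zeta\mapsto\zeta^\circ$ on integer $1$-chains of $\T$, with $\zeta^\circ$ depending only on $\partial\zeta$, such that the following holds. Let $(U_x)_{x\in\T}$ be independent random variables. Let $\zeta$ be a random integer $1$-chain such that each $\zeta_e$ is a function of the $U_x$ within distance $3$ of $e$, and $\E\zeta_e^4\le\eps\le\eps_0$. Then there is a random integer $2$-chain $m$ such that
  \begin{enumerate}[(i)]
  \item $\E\|\zeta-\zeta^\circ-\partial m\|_1^2\le C|\T|^5e^{-L}$;
  \item $\Var\langle m,\chi\rangle\le C\sqrt\eps\,|\T|\,\|\chi\|_\infty^2$ for every real $2$-cochain $\chi$.
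  \end{enumerate}
  The same holds for integer $3$-cochains $\zeta$, with $d$ in place of $\partial$.
\end{prop}

In particular, $\zeta-\zeta^\circ=\partial m$ with probability $1-o(1)$.

\begin{proof}
  The last assertion follows from the first on the dual lattice, which is again a cubical torus with the same sides. (The range $3$ plays no special role, and the proof applies with any fixed range.)

  \smallskip\noindent\emph{The repair.}
  Give the edges costs in $(1,2)$ such that distinct sets of edges have distinct total costs. Among the integer chains with boundary $\partial\zeta$, let $\zeta^\circ$ be one whose support has least cost. This support is a forest, since otherwise we could remove an edge by subtracting a multiple of a loop. A chain on a forest is determined by its boundary, so $\zeta^\circ$ is unique. Moreover,
  $$
  \|\zeta^\circ\|_\infty\le\tfrac12\|\partial\zeta\|_1\le\|\zeta\|_1\quad\text{and}\quad|\supp\zeta^\circ|\le2|\supp\zeta|.
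  $$
  Let $K$ be a connected component of any set of edges that contains both supports. Different components share no vertex, so $\partial(\zeta^\circ|_K)=\partial(\zeta|_K)$. By minimality,
  \begin{equation}\label{e:local}
    \zeta^\circ|_K=(\zeta|_K)^\circ .
  \end{equation}
  Writing $\gamma=\zeta-\zeta^\circ$, which is a cycle, we deduce that
  \begin{equation}\label{e:localbounds}
    |K\cap\supp\zeta^\circ|\le2|K\cap\supp\zeta|\quad\text{and}\quad\|\gamma|_K\|_1\le2|K|\,\|\zeta|_K\|_1 .
  \end{equation}

  \smallskip\noindent\emph{The filling.}
  An integer cycle $\gamma_0$ whose support is connected and has $r<L$ edges lifts to $\Z^4$. There it bounds an integer $2$-chain of $\ell^1$-norm at most $r\|\gamma_0\|_1$. To see this, join a fixed vertex of the support to every other one by the path that adjusts the four coordinates in order. An edge and the two paths to its endpoints bound a strip of at most $r$ plaquettes, and we sum these strips with weights $\gamma_0$. Fix such a filling for every $\gamma_0$, and project it to $\T$. Let $m$ be the sum of the fillings of those components of $\supp\gamma$ that have fewer than $L$ edges.

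  \smallskip\noindent\emph{Counting clusters.}
  Fix $x\in\T$, and let $\zeta'$, $\gamma'$ and $m'$ be obtained by resampling $U_x$. Let $B=\supp\zeta\cup\supp\zeta'$. Call a connected set of edges \emph{heavy} if at least a fifth of its edges lie in $B$. By~\eqref{e:localbounds}, each component of
  $$
  D=B\cup\supp\zeta^\circ\cup\supp(\zeta')^\circ
  $$
  is heavy. Each edge belongs to $B$ with probability at most $2\eps$, and these events have a bounded range of dependence. So a given set of $r$ edges is heavy with probability at most $2^r(2\eps)^{cr}$. At most $C^r$ connected sets of $r$ edges contain a given edge $e$. Hence, if $\eps_0$ is small enough,
  \begin{equation}\label{e:heavy}
    \sum_{K\ni e,\ |K|=r}\Pr(K\text{ is heavy})^{1/4}\le e^{-r}\quad\text{for all }r\ge1,
  \end{equation}
  where the sum is over connected sets.

  The chain $\gamma-\partial m$ is the restriction of $\gamma$ to its components with at least $L$ edges. By~\eqref{e:heavy}, it is nonzero with probability at most $C|\T|e^{-4L}$. Its $\ell^1$-norm is at most $5|\T|\,\|\zeta\|_1$, and $\E\|\zeta\|_1^4\le(4|\T|)^4$. Part~\emph{(i)} follows from the Cauchy--Schwarz inequality.

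  For part~\emph{(ii)}, let $E_x$ be the set of edges within distance $3$ of $x$. On a component of $D$ that avoids $E_x$ we have $\zeta=\zeta'$, and hence $\gamma=\gamma'$ by~\eqref{e:local}. Using~\eqref{e:localbounds} on the other components gives
  $$
  \|m-m'\|_1\le\sum_{K:\,K\cap E_x\ne\varnothing}\mathbf 1_{\{K\text{ is heavy}\}}\,2|K|^2\sum_{e\in K}\big(|\zeta_e|+|\zeta'_e|\big).
  $$
  By the inequalities of Minkowski and H\"older, together with~\eqref{e:heavy}, the $L^2$-norm of the right-hand side is at most $C\eps^{1/4}\sum_rr^3e^{-r}$. The Efron--Stein inequality~\cite{steele} bounds $\Var\langle m,\chi\rangle$ by half the sum over $x$ of $\E\langle m-m',\chi\rangle^2$, which gives~\emph{(ii)}.
\end{proof}

\section{A decoder}
\label{s:decoder}

The goal of this section is the upper bound on the error probability.

\begin{prop}\label{p:upper}
  Fix $M$, $R$, $\delta>0$ and a compact interval $J\subset(0,\infty)$. If $k$ is large enough, then for all large $L$ and all $v\in J$,
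  $$
  \err(p)\le\mathcal E(v)+\delta\quad\text{and}\quad\Ent(\ell_{12}\,|\,s)\le1-\mathcal I(v)+\delta .
  $$
\end{prop}

We first extract an integer syndrome from $s$. Let $|s_\alpha|$ be the Hamming weight of $s_\alpha$. The number $(N_\alpha-|s_\alpha|)/2$ is an integer between $0$ and $N_\alpha$. It vanishes unless two particles share their label at $\alpha$, which has conditional probability at most $N_\alpha^2/k$ given $n$. By~\eqref{e:Nboundary}, the observable chain
$$
y_e=|s_{(e,+)}|-|s_{(e,-)}|
$$
therefore satisfies $y=\partial n+2\zeta$ for an integer chain $\zeta$ with
\begin{equation}\label{e:eps}
  \E\zeta_e^4\le\eps:=\frac2k\,\E N_\alpha^6 .
\end{equation}
Here $N_\alpha$ is Poisson with mean $(3+R)M^2v$. So $\eps\to0$ as $k\to\infty$, uniformly for $v\in J$.

We take $k$ so large that $\eps\le\eps_0$, and apply Proposition~\ref{p:repair}, with $U_x$ the particle configuration at $x$. Since $\partial\zeta=\partial y/2$, the chain $y^\circ=y-2\zeta^\circ$ is a function of $s$. It satisfies
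\begin{equation}\label{e:ycirc}
  y^\circ=\partial(n+2m)+2(\zeta-\zeta^\circ-\partial m).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:upper}]
  Let $Y=2\langle m,\omega_{12}^*\rangle$. By part~\emph{(ii)} of Proposition~\ref{p:repair}, $\Var Y\le C\sqrt\eps$. Consider the statistic
  $$
  W=\langle y^\circ,\phi_{12}\rangle+\E\langle n,\omega_{12}^*\rangle+\E Y .
  $$
  With probability $1-o(1)$, the last term in~\eqref{e:ycirc} vanishes. In that case $\langle y^\circ,\phi_{12}\rangle=\langle n+2m,\omega_{12}-\omega_{12}^*\rangle$. Since $\langle2m,\omega_{12}\rangle$ is an even integer, we then have
  $$
  W=\ell_{12}-X'\pmod2,\quad\text{where}\quad X'=X+Y-\E Y .
  $$
  Assign probability $g_v(W)$ to $\ell_{12}=0$, and guess the more likely value. On the event above, the probability assigned to the true value is $g_v(X')$. Conditional entropy is at most cross-entropy, and $g_v$ is bounded away from $0$ and $1$ for $v\in J$. Hence
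  $$
  \err(p)\le\Pr(\cos\pi X'\le0)+o(1)\quad\text{and}\quad\Ent(\ell_{12}\,|\,s)\le\E[-\log_2g_v(X')]+o(1).
  $$
  When $k$ and then $L$ are large, the law of $X'$ is as close as we wish to that of $G$ in the weak topology, uniformly for $v\in J$. The result now follows from~\eqref{e:EI}.
\end{proof}

The same chain $y^\circ$ shows that exact forms are almost observable. We will use this for Theorem~\ref{thm:markov}.

\begin{lma}\label{l:exact}
  Suppose that $\eps\le\eps_0$. If $\chi=d\phi$ with $\|\chi\|_\infty\le1$ and $\|\phi\|_\infty\le ML$, then
  $$
  \E\Var\big(\langle n,\chi\rangle\,\big|\,s\big)\le C\sqrt\eps\,|\T|+o(1).
  $$
\end{lma}

\begin{proof}
  The left-hand side is at most the variance of $\langle y^\circ,\phi\rangle-\langle n,\chi\rangle$. By~\eqref{e:ycirc}, this difference equals $2\langle m,\chi\rangle+2\langle\zeta-\zeta^\circ-\partial m,\phi\rangle$. Proposition~\ref{p:repair} bounds both terms.
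\end{proof}

\section{An uncertainty principle}
\label{s:uncertainty}

We now give the decoder more than the syndrome. Let
$$
\Sigma_a=\big(N,(\kappa_b)_{b\ne a}\big).
$$
By~\eqref{e:markov}, adding $s$ to $\Sigma_a$ gives no further information about $n$. The labels play no role in this section, and $k$ enters only through $\lambda$.

\begin{prop}\label{p:lower}
  Fix $\delta>0$ and a compact interval $J\subset(0,\infty)$. If $M$ and $R$ are large enough, then for all large $L$ and all $v\in J$,
  \begin{enumerate}[(i)]
  \item every estimator of $\ell_{12}$ based on $\Sigma_{12}$ errs with probability at least $\mathcal E(v)-\delta$;
  \item $\Ent(\ell_{12}\,|\,\Sigma_{12})\ge1-\mathcal I(v)-\delta$;
  \item $\Ent(\ell_a\,|\,\Sigma_a)\ge1-\delta$ for $a\ne\{1,2\}$.
  \end{enumerate}
\end{prop}

Let $w_a(\sigma,j)=\Pr(\Sigma_a=\sigma,\kappa_a=j)$. The proof is based on the overlap
$$
\mathcal B_a=\sum_{\sigma}\sum_{j\in\Z}\sqrt{w_a(\sigma,j)\,w_a(\sigma,j+1)} .
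$$
For a Gaussian density of variance $v_a$ and its shift by one, the overlap is $e^{-1/(8v_a)}$. We will show that $\mathcal B_a$ is almost as large, and then that this pins down the posterior.

\begin{prop}\label{p:overlap}
  For every $\eta>0$ there is $\lambda_0$ such that, for all $M$, all $R,\lambda\ge\lambda_0$ and every direction $a$,
  $$
  \mathcal B_a\ge\exp\Big(-\frac{1+\eta}{8v_a}\Big)-\frac{\eta}{\sqrt{v_a}}-o(1).
  $$
\end{prop}

\subsection{The dual noise}

Let $\psi\in\ell^2(\Z^{\mathsf F})$ be the square root of the probability mass function of $n$, and let
$$
\hat\psi(\theta)=\sum_{u\in\Z^{\mathsf F}}\psi(u)e^{i\langle u,\theta\rangle}.
$$
By Parseval's identity, $|\hat\psi|^2$ is a probability density with respect to normalized Lebesgue measure on $(-\pi,\pi]^{\mathsf F}$. Let $\theta$ be a sample from it. Its coordinates are independent because $\psi$ is a product, and symmetric because $\psi$ is real. For a cube $\cube$, let $t_\cube\in(-\pi,\pi]$ be the value of $\langle\overline{\partial\cube},\theta\rangle$ modulo $2\pi$. We regard $t=(t_\cube)$ as a dual syndrome.

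\begin{lma}\label{l:uncertainty}
  For every real Borel function $\Gamma$,
  $$
  \mathcal B_a\ge\big|\E\exp\big(i\langle\bar z_a,\theta\rangle+i\Gamma(t)\big)\big| .
  $$
\end{lma}

\begin{proof}
  Denote the exponential by $T(\theta)$. We work in $L^2$ of Lebesgue measure. Let $V_{\sigma,j}$ be the closed span of the characters $e^{i\langle u,\theta\rangle}$ with $\Sigma_a(u)=\sigma$ and $\kappa_a(u)=j$. These spaces are orthogonal, and the projection $\hat\psi_{\sigma,j}$ of $\hat\psi$ onto $V_{\sigma,j}$ has squared norm $w_a(\sigma,j)$.

  Adding $\overline{\partial\cube}$ to $u$ changes neither $N(u)$ nor any $\kappa_b(u)$. Adding $\bar z_a$ increases $\kappa_a(u)$ by one and leaves $\Sigma_a(u)$ unchanged. The function $e^{i\Gamma(t)}$ is an $L^2$-limit of trigonometric polynomials in the variables $t_\cube$. Hence multiplication by $T$ sends each character in $V_{\sigma,j}$ into $V_{\sigma,j+1}$. Since $|T|=1$, it maps $V_{\sigma,j}$ isometrically into $V_{\sigma,j+1}$. Therefore
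  $$
  |\E T|=\big|\langle T\hat\psi,\hat\psi\rangle\big|=\Big|\sum_{\sigma,j}\langle T\hat\psi_{\sigma,j},\hat\psi_{\sigma,j+1}\rangle\Big|\le\mathcal B_a .\qedhere
  $$
\end{proof}

When the particle numbers have large variance, the dual noise is small.

\begin{lma}\label{l:phase}
  Let $f$ be a cell for which $n_f$ has mean $\Lambda$. As $\Lambda\to\infty$,
  $$
  \E\theta_f^2=\frac1{4\Lambda}+O(\Lambda^{-4/3})\quad\text{and}\quad\E\theta_f^{12}=O(\Lambda^{-4}).
  $$
\end{lma}

\begin{proof}
  Let $\Psi(x)=\big(e^{-\Lambda}\Lambda^x/x!\big)^{1/2}$, defined for real $x\ge0$ through the gamma function, and let $\Psi=0$ on the negative integers. With $\nabla$ the forward difference, Parseval's identity gives
  $$
  (2/\pi)^{2j}\,\E\theta_f^{2j}\le\E|1-e^{i\theta_f}|^{2j}=\sum_{u\in\Z}|\nabla^j\Psi(u)|^2 .
  $$
  For $|x-\Lambda|\le2\Lambda^{2/3}$, the usual estimates on the derivatives of the log-gamma function give $(\log\Psi)'=O(\Lambda^{-1/3})$. They also give $(\log\Psi)^{(l)}=O(\Lambda^{1-l})=O(\Lambda^{-l/3})$ for $l\ge2$. So, for fixed $j$, we have $\nabla^j\Psi(u)=O(\Lambda^{-j/3})\Psi(u)$ when $|u-\Lambda|\le\Lambda^{2/3}$. The other terms of the sum contribute $O(e^{-c\Lambda^{1/3}})$, by the Poisson tail bound. Thus $\E\theta_f^{2j}=O(\Lambda^{-2j/3})$, and $j=6$ gives the second claim.

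  Next,
  $$
  \E\cos\theta_f=\sum_u\Psi(u)\Psi(u-1)=\E\sqrt{n_f/\Lambda}=1-\frac1{8\Lambda}+O(\Lambda^{-3/2}),
  $$
  where we used that $|\sqrt{1+x}-1-x/2+x^2/8|\le C|x|^3$ for $x\ge-1$. The first claim follows from $|\theta^2-2(1-\cos\theta)|\le\theta^4/12$ and the case $j=2$.
\end{proof}

\subsection{Decoding the dual noise}

\begin{proof}[Proof of Proposition~\ref{p:overlap}]
  Define a real $2$-cochain by
  $$
  \tilde\theta_P=\theta_P-\sum_{e:\,[P:e]=1}\theta_{b_e}.
  $$
  By~\eqref{e:bar}, $\langle\bar z,\theta\rangle=\langle z,\tilde\theta\rangle$ for every $2$-chain $z$. In particular, $t=d\tilde\theta+2\pi\zeta$ for an integer $3$-cochain $\zeta$.

  Each $(d\tilde\theta)_\cube$ is a signed sum of $18$ nearby coordinates of $\theta$. So $|\zeta_\cube|\le10$, and $\zeta_\cube=0$ if all of these coordinates are smaller than $\pi/18$ in absolute value. Lemma~\ref{l:phase} gives $\E\zeta_\cube^4\le C\lambda^{-4}$. For large $\lambda$ we may thus apply Proposition~\ref{p:repair}. We obtain $\zeta^\circ$, which is a function of $d\zeta=dt/2\pi$, and an integer $2$-cochain $m$ such that $\zeta-\zeta^\circ=dm$ with probability $1-o(1)$. Since $|\T|\,\|z_a^*\|_\infty^2=\lambda/v_a$, we also have
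  \begin{equation}\label{e:dualvar}
    \Var\langle m,z_a^*\rangle\le\frac{C}{\lambda v_a}.
  \end{equation}

  We apply Lemma~\ref{l:uncertainty} with $\Gamma(t)=-\langle t-2\pi\zeta^\circ,\beta_a\rangle$. When $\zeta-\zeta^\circ=dm$, we have $t-2\pi\zeta^\circ=d(\tilde\theta+2\pi m)$. Since $\langle m,z_a\rangle$ is an integer, \eqref{e:hodge} then gives
  $$
  \langle\bar z_a,\theta\rangle+\Gamma(t)=\langle\tilde\theta,z_a\rangle-\langle\tilde\theta+2\pi m,z_a-z_a^*\rangle=\langle\tilde\theta,z_a^*\rangle+2\pi\langle m,z_a^*\rangle\pmod{2\pi}.
  $$
  The mean of $\langle m,z_a^*\rangle$ contributes only a constant phase. By~\eqref{e:dualvar},
  \begin{equation}\label{e:Bchar}
    \mathcal B_a\ge\big|\E e^{i\langle\tilde\theta,z_a^*\rangle}\big|-\frac C{\sqrt{\lambda v_a}}-o(1).
  \end{equation}

  Let $a=\{i,j\}$ and $\tau=L_iL_j/|\T|$. Then $\langle\tilde\theta,z_a^*\rangle/\tau$ is the sum of $\theta$ over the $|\T|$ plaquettes of direction $a$, minus its sum over the $2|\T|$ bigons on edges of direction $i$ or $j$. The terms are bounded, independent and symmetric. Moreover, $\tau\to0$ as $L\to\infty$, while $\tau^2|\T|=\lambda/v_a$. Hence
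  $$
  \E e^{i\langle\tilde\theta,z_a^*\rangle}=\exp\Big(-\frac{\lambda}{2v_a}\big(\E\theta_P^2+2\E\theta_{b_e}^2\big)\Big)+o(1).
  $$
  By Lemma~\ref{l:phase}, $\lambda(\E\theta_P^2+2\E\theta_{b_e}^2)\le(1+\eta)/4$ when $\lambda$ and $R$ are large. Together with~\eqref{e:Bchar}, this completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{p:lower}}

We start with part~\emph{(iii)}. Let $\Pi_a=\Pr(\ell_a=0\,|\,\Sigma_a)$. Each term of $\mathcal B_a$ pairs an even and an odd value of $j$, so the Cauchy--Schwarz inequality gives $\mathcal B_a\le2\E\sqrt{\Pi_a(1-\Pi_a)}$. Since $h(x)\ge4x(1-x)$, we obtain
\begin{equation}\label{e:entB}
  \Ent(\ell_a\,|\,\Sigma_a)\ge\mathcal B_a^2 .
\end{equation}
For $a\ne\{1,2\}$ we have $v_a\ge\lambda=M^2v$. Part~\emph{(iii)} thus follows from Proposition~\ref{p:overlap}.

Now let $a=\{1,2\}$, and drop it from the notation. In the rest of this proof, constants may depend on $J$. Recall from~\eqref{e:Xf} that $X=\kappa-f$, where $f$ is a function of $\Sigma$. Write $x=j-f(\sigma)$ and
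$$
u(\sigma,j)=\sqrt{w(\sigma,j)/\varphi(x)} .
$$
The posterior of $\kappa$ is a discrete Gaussian exactly when $u$ does not depend on $j$. Expanding the square gives
\begin{align*}
  \mathcal D&:=\sum_{\sigma,j}\sqrt{\varphi(x)\varphi(x+1)}\,\big(u(\sigma,j+1)-u(\sigma,j)\big)^2\\
  &\phantom{:}=\E\sqrt{\frac{\varphi(X+1)}{\varphi(X)}}+\E\sqrt{\frac{\varphi(X-1)}{\varphi(X)}}-2\mathcal B .
\end{align*}
The two expectations equal $e^{-1/(4v)}\E e^{\mp X/(2v)}=e^{-1/(8v)}+o(1)$. By Proposition~\ref{p:overlap}, we can therefore make $\mathcal D$ as small as we wish, uniformly for $v\in J$, by taking $M$ and $R$ large and then $L$ large.

We next prove a Poincar\'e inequality. Fix $\sigma$ and choose $j_0$ so that $x_0=j_0-f(\sigma)\in[-\frac12,\frac12]$. Write $u_l=u(\sigma,j_0+l)$. For $l\ge1$,
$$
(u_l-u_0)^2\le l\sum_{0\le i<l}(u_{i+1}-u_i)^2 .
$$
For $i\ge0$, put $y=x_0+i+\frac12\ge i$. Writing $l=i+1+r$, we find that
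$$
\frac{\sum_{l>i}l\,\varphi(x_0+l)}{\sqrt{\varphi(x_0+i)\varphi(x_0+i+1)}}\le\sum_{r\ge0}(y+r+1)\,e^{-(y+r)/(2v)}\le C .
$$
Negative values of $l$ are treated in the same way. Let $w_0(\sigma,j)=u(\sigma,j_0)^2\varphi(x)$. Summing over $\sigma$, we conclude that
$$
\big\|\sqrt w-\sqrt{w_0}\big\|_2^2\le C\mathcal D,\quad\text{and hence}\quad\|w-w_0\|_1\le C\sqrt{\mathcal D}\ \text{ if }\mathcal D\le1 .
$$

Let $w_1$ be the law under which $\Sigma$ has its true distribution and, given $\Sigma=\sigma$, the probability that $\kappa=j$ is proportional to $\varphi(j-f(\sigma))$. For each $\sigma$, the functions $w_0(\sigma,\cdot)$ and $w_1(\sigma,\cdot)$ are proportional. So $\|w_0-w_1\|_1$ is the distance between the $\sigma$-marginals of $w_0$ and $w$, which is at most $\|w-w_0\|_1$. Under $w_1$, the conditional probability that $\kappa$ is even equals $g_v(f)$. Therefore
$$
\E|\Pi-g_v(f)|\le\|w-w_1\|_1\le C\sqrt{\mathcal D}.
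$$

Finally, let $\Phi$ be either $\min\{x,1-x\}$ or $h(x)$. It is uniformly continuous and symmetric about $1/2$. Since $X+f$ is an integer, $\Phi(g_v(f))=\Phi(g_v(X))$. So $\E\Phi(\Pi)$ is as close as we wish to $\E\Phi(g_v(X))=\E\Phi(g_v(G))+o(1)$. For the two choices of $\Phi$, the quantity $\E\Phi(\Pi)$ is the optimal error probability and the conditional entropy, respectively. Parts~\emph{(i)} and~\emph{(ii)} now follow from~\eqref{e:EI}. \qed

\section{Proof of main results}
\label{s:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $J'\subset(0,\infty)$ be a compact interval that contains $J$ in its interior, and let
$$
\delta'=\min\Big\{\frac\delta{12},\ \frac12\min_{J'}\mathcal E\Big\}.
$$
Choose $M$ and $R$ by Proposition~\ref{p:lower}, and then $k$ by Proposition~\ref{p:upper}, both applied with $J'$ and $\delta'$. Any larger $k$ will do as well. By Lemma~\ref{l:code}, the codes have the required structure.

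Let $v\in J'$ and let $L$ be large. By~\eqref{e:markov}, estimating $\ell_{12}$ from $s$ is no easier than estimating it from $\Sigma_{12}$. The two propositions thus give $|\err(p)-\mathcal E(v)|\le\delta'$. By~\eqref{e:markov} and the chain rule,
\begin{equation}\label{e:sandwich}
  \sum_a\Ent(\ell_a\,|\,\Sigma_a)\le\Ent(\ell\,|\,N)\le\Ent(\ell\,|\,s)\le5+\Ent(\ell_{12}\,|\,s).
\end{equation}
Together with~\eqref{e:Ic}, this gives $|I_c(p)-\mathcal I(v)|\le6\delta'$.

Set $p_0=M^2/k^4$. By~\eqref{e:lambda} and~\eqref{e:va}, we have $v-p/p_0\to0$ as $k\to\infty$, uniformly for $p/p_0\in J$. Since $\mathcal E$ and $\mathcal I$ are uniformly continuous on $J'$, the theorem holds once $k$ is large enough. \qed

\subsection{Proof of Theorem~\ref{thm:markov}}

We will show that the posterior mean of the particle numbers has long-range correlations. The following lemma relates these to the conditional mutual information.

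\begin{lma}\label{l:cmi}
  Let $A=\{q\}$, $B$, $C$ be a partition of the qubits. There is a function $F_q$ of the restriction of $\xi$ to $A\cup B$ such that
  $$
  \E\big(\E[\nu_q\,|\,s]-F_q\big)^2\le(\mu/p^2)^2\,I(A:C\,|\,B).
  $$
\end{lma}

\begin{proof}
  For a set $D$ of qubits, let $s_D$ list the inner products of $\xi$ with those vectors in the row space of $H$ that are supported in $D$. It is a function of $s$, and also a function of $\xi|_D$. The restriction of the noiseless state to $D$ is proportional to the projection defined by the stabilizers supported in $D$. The flips change the signs of these stabilizers according to $s_D$, and different signs give orthogonal projections of equal rank. Hence $S(\varrho_D)$ equals $\Ent(s_D)$ plus a term that does not depend on the law of $\xi$.

  Let $\tau$ be an independent fair bit, and let primes refer to the noise $\xi+\tau\mathbf 1_q$. Then $\varrho'_{BC}=\varrho_{BC}$. Strong subadditivity says that the conditional mutual information of $\varrho'$ is nonnegative. Subtracting it, we get
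  \begin{align*}
    I(A:C\,|\,B)&\ge\big[\Ent(s')-\Ent(s)\big]-\big[\Ent(s'_{AB})-\Ent(s_{AB})\big]\\
    &=I(\tau:s')-I(\tau:s'_{AB})\,=\,I(\tau:s'\,|\,s'_{AB}).
  \end{align*}
  Let $\Pi(s')$ and $\Pi_0(s'_{AB})$ be the conditional probabilities that $\tau=1$ given $s'$ and given $s'_{AB}$. By Pinsker's inequality, the right-hand side is at least $2\E(\Pi(s')-\Pi_0(s'_{AB}))^2$. Restricting to $\tau=0$, it is at least $\E(\Pi(s)-\Pi_0(s_{AB}))^2$.

  Since $\nu_q$ is Poisson, $\E[\nu_q\mathbf 1_{\{s=\sigma\}}]=\mu\,\Pr(s=\sigma+H\mathbf 1_q)$. Therefore
  $$
  \E[\nu_q\,|\,s=\sigma]=\mu\,\frac{\Pr(s=\sigma+H\mathbf 1_q)}{\Pr(s=\sigma)}=\mu\,\frac{\Pi(\sigma)}{1-\Pi(\sigma)} .
  $$
  Flipping one qubit changes the probability of a configuration by a factor of at most $(1-p)/p$. So $\Pi$, and hence its conditional expectation $\Pi_0$, takes values in $[p,1-p]$. On this interval $x\mapsto\mu x/(1-x)$ is $\mu/p^2$-Lipschitz, and we may take $F_q=\mu\Pi_0/(1-\Pi_0)$.
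\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:markov}]
  We keep the choices made for Theorem~\ref{thm:main}. For a plaquette $P$ of direction $\{1,2\}$, let $u_P=\E[n_P\,|\,s]$. This field is translation invariant. For $j\in\Z/L_1\Z$, let $S_j$ be the sum of $u_P$ over the plaquettes with $x_1=j$, and set
  $$
  \Gamma(j)=\frac{L_1}{|\T|}\Cov(S_0,S_j).
  $$
  Conditional expectation decreases variance, so $|\Gamma(j)|\le\lambda$. We will compare two Fourier coefficients of $\Gamma$.

  The variance of an integer-valued variable is at least a quarter of the probability of its less likely parity. By~\eqref{e:markov}, \eqref{e:Xf}, Proposition~\ref{p:lower} and the choice of $\delta'$,
  $$
  \E\Var(X\,|\,s)\ge\E\Var(\kappa_{12}\,|\,\Sigma_{12})\ge\mathcal E(v)/8 .
  $$
  Since $\langle n,\mathbf 1_{12}\rangle$ differs from $(ML)^2X$ by a constant, it follows that
  \begin{equation}\label{e:zero}
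    \sum_j\Gamma(j)=\frac1{|\T|}\Var\E\big[\langle n,\mathbf 1_{12}\rangle\,\big|\,s\big]\le\lambda-M^2\mathcal E(v)/8 .
  \end{equation}

  Next, let $\chi=\cos(2\pi x_1/L_1)\,\mathbf 1_{12}$. Then $\chi=d\phi$, where $\phi$ equals $\sum_{0\le j<x_1}\cos(2\pi j/L_1)$ on the edge $(x;2)$ and vanishes in the other directions. Since $\Var\langle n,\chi\rangle=\lambda|\T|/2$, Lemma~\ref{l:exact} gives
  \begin{equation}\label{e:one}
    \sum_j\Gamma(j)\cos(2\pi j/L_1)=\frac2{|\T|}\Var\E\big[\langle n,\chi\rangle\,\big|\,s\big]\ge\lambda-C\sqrt\eps-o(1).
  \end{equation}
  By~\eqref{e:eps}, we may increase $k$ so that $C\sqrt\eps\le\mathcal E(v)/16$ for all $v\in J'$. From here on, constants may depend on the code and on $J$, but not on $L$ or $p$. Subtracting~\eqref{e:zero} from~\eqref{e:one} gives, for large $L$,
  $$
  \sum_j|\Gamma(j)|\,\big(1-\cos(2\pi j/L_1)\big)\ge c .
  $$
  The terms with $|j|\le3\sqrt L$ contribute $O(L^{-1/2})$. The other terms add up to at most $2|\T|$ times the largest value of $|\Cov(u_P,u_{P'})|$ over pairs at distance more than $3\sqrt L$. So some such pair satisfies
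  \begin{equation}\label{e:cov}
    |\Cov(u_P,u_{P'})|\ge cL^{-4}.
  \end{equation}

  Let $\Delta$ be the maximum of $I(A:C\,|\,B)$ over all qubits $A$, with $B$ and $C$ as in the theorem. We may assume that $\Delta\le1$. We sum Lemma~\ref{l:cmi} over the qubits of $P$. This shows that $u_P$ is within $C\sqrt\Delta$, in $L^2$, of a function of the flips within distance $\sqrt L$ of $P$. The same holds for $P'$, and the two approximations are independent. Since $u_P$ and $u_{P'}$ have variance at most $\lambda$, we get $|\Cov(u_P,u_{P'})|\le C\sqrt\Delta$. Comparing with~\eqref{e:cov} gives $\Delta\ge cL^{-8}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:classical}}

Apply Theorem~\ref{thm:main} with $J=[1,T]$ and $\delta$ smaller than both $\mathcal E(1)$ and $1/2-\mathcal E(T)$. Let $p_1=p_0$ and
$$
\mathcal C_L=\{(\ell_{12}(x),x):x\in\ker H\},
$$
where the first coordinate is the distinguished one. We saw in the proof of Lemma~\ref{l:code} that translations preserve $\ker H$ and the restriction of $\ell_{12}$ to it. They act freely on $\mathsf Q$, with $(6+4R)k^4$ orbits. This proves~\emph{(i)}.

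If $x$ is uniform in $\ker H$, then the output $x+\xi$ is uniform on the coset determined by $s$, conditionally on $\xi$. Since $\ell_{12}(x)=\ell_{12}(x+\xi)+\ell_{12}(\xi)$, estimating $\ell_{12}(x)$ from the output is equivalent to estimating $\ell_{12}(\xi)$ from $s$. The least probability of error is therefore $\err(p)$, and~\emph{(ii)} follows. \qed

\section{Other models}
\label{s:other}

The coarse threshold depends neither on the noise being purely of type $X$ nor on the torus being elongated.

\subsection{Depolarizing noise}

Suppose that each qubit independently suffers each of the errors $X$, $Y$ and $Z$ with probability $p/3$. Let $\err^{\rm dep}(p)$ be the least probability of error in estimating $\ell_{12}$ of the bit-flip part of the error, given the outcomes of all the checks.

\begin{prop}
  For $p\le1/2$ we have $\err(p/3)\le\err^{\rm dep}(p)\le\err(2p/3)$. In particular, for the codes of Theorem~\ref{thm:main} and large $L$,
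  $$
  \mathcal E(v)-\delta\le\err^{\rm dep}(3vp_0)\le\mathcal E(2v)+\delta
  $$
  whenever $v,2v\in J$ and $3vp_0\le1/2$.
\end{prop}

\begin{proof}
  The upper bound is obtained by ignoring the $X$-checks. For the lower bound, write the error as the product of two independent errors. The first is a bit flip with probability $p/3$. The second equals $Y$ and $Z$ with probability $p/3$ each, and $X$ with probability $2p^2/(9-6p)$. Revealing the second error can only help the decoder, and it leaves the bit-flip problem with parameter $p/3$.
\end{proof}

\subsection{Cubic tori}

\begin{prop}
  For every $\delta>0$ there are a local, translation invariant family of CSS qubit codes on $(\Z/L\Z)^4$ with distance at least $L^2$, a constant $c>0$ and a nondegenerate interval of values of $p$ on which $c\le I_c(p)\le\delta$ for all large $L$.
\end{prop}

\begin{proof}
  Take $M=1$, so that $v_a=\lambda$ for every $a$. By Proposition~\ref{p:overlap}, we can choose $R$ and $\lambda_1$ such that $\mathcal B_a^2\ge1-\delta/6$ for all $a$, all $\lambda\in[\lambda_1,2\lambda_1]$ and all large $L$. Then~\eqref{e:entB} and~\eqref{e:sandwich} give $I_c\le\delta$. Now choose $k$ by Proposition~\ref{p:upper}, with accuracy $\mathcal I(2\lambda_1)/2$. By~\eqref{e:sandwich}, $I_c\ge\mathcal I(2\lambda_1)/2>0$.
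\end{proof}

\section{Open problems}
\label{s:open}

We used four dimensions for two reasons. The variances $v_a$ do not depend on $L$, and both the syndrome and its dual obey a constraint that allows them to be repaired. It would be interesting to know whether a qubit code in two or three dimensions can have fractional coherent information on an interval under independent bit flips.

Our checks have bounded but large weight, and we have made no attempt to reduce it. One may ask whether a code with small checks can show the same behavior, and which structural assumptions restore a sharp threshold.

Finally, Theorem~\ref{thm:main} locates $\err(p)$ and $I_c(p)$ only to within $\delta$, and we have not shown that they converge as $L\to\infty$. We expect that they do, and that the limits are given exactly by Gaussian channels whose variances are renormalized by the rare miscounts.

\end{document}
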